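\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
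\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\Large\bf Simple modules over the Ramond algebra\\[2mm] with a locally finite element}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\normalsize
Chen, Yao and Zhao proved that a simple module over the Ramond algebra is smooth exactly when some $L_t$ with $t>0$ acts locally finitely. They reduced such modules to simple modules over solvable Lie superalgebras $\fb^{(t)}$, which they determined for $t\le 1$. We replace $L_t$ by an arbitrary even or odd element outside the span of $L_0$, $G_0$ and $c$; this exception is necessary. The simple modules on which some such element acts locally finitely are those which are smooth at a finite set of points of the projective line. We parametrize them, without repetition, by simple modules over explicit algebras of Weyl type. In particular, for every $t\geq1$ the simple smooth modules of depth $t$ are parametrized by the simple modules over a localized Weyl algebra of rank $\lceil t/2\rceil$, the central charge, and one further scalar or parity. The results also cover the Neveu-Schwarz and Virasoro algebras.
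\end{abstract}

\section{Introduction}

The Virasoro algebra $\V$ has two $N=1$ super extensions, the Ramond algebra $\R$ and the Neveu-Schwarz algebra $\NS$. Their smooth modules, in which each vector is killed by all elements of large degree, are the modules that occur in the theory of vertex operator superalgebras. Highest weight modules and Whittaker modules are the basic examples.

Mazorchuk and Zhao \cite{MZ} showed that a simple smooth $\V$-module which is not a highest weight module is induced from a simple module over a solvable Lie algebra spanned by $L_0,\dots,L_t$ and $c$. Using the work of Block \cite{B}, they found these simple modules for $t\le2$, and they left the case $t>2$ open. Ma, Nguyen, Tantubay and Zhao \cite{MNTZ} proved that the local finiteness of a single $L_t$ with $t>0$ already forces smoothness. Simple smooth $\NS$-modules were treated by Liu, Pei and Xia \cite{LPX}, and those over Lie algebras of polynomial vector fields in \cite{LCL}. For $\R$, following constructions of H.~Chen \cite{C}, Y.~Chen, Yao and Zhao \cite[Theorem 4.3]{CYZ} proved that three properties of a simple module are equivalent: some $L_t$ with $t>0$ acts locally finitely; the module is smooth; the module has a highest weight or is induced from a simple module over a $(2t+3)$-dimensional solvable Lie superalgebra $\fb^{(t)}$. They determined the simple $\fb^{(t)}$-modules for $t=0,1$.

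Many simple modules that are not smooth are also known. For $\V$ they include the induced modules of Mazorchuk and Wiesner \cite{MW}, the tensor products of Tan and Zhao \cite{TZ}, and the modules induced from polynomial subalgebras by Ondrus and Wiesner \cite{OW}. Pham \cite{P} related the last family to the local functions of Petukhov and Sierra \cite{PS}, which live at finitely many points of $\C^*$. For $\R$ and $\NS$, simple Cartan-free modules were classified in the smallest rank in \cite{YYX} and in every finite rank in \cite{CLZ}.

We strengthen the theorem of Chen, Yao and Zhao in its hypothesis and in its conclusion. In the hypothesis, $L_t$ is replaced by \emph{any} even or odd element $x$ outside the degree zero subalgebra. Such an element has a finite set $Z(x)$ of zeros on the projective line. We show that a module on which $x$ acts locally finitely is smooth at $Z(x)$, in a sense defined below, and we classify the simple modules that arise. The case of \cite{CYZ} is $Z(L_t)=\{0\}$. Modules attached to several points were constructed in \cite{TZ,OW,P} from tensor products, and we shall see that such tensor products do not exhaust the class. As far as we know, the classification is new for the Virasoro algebra as well.

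In the conclusion, the superalgebra $\fb^{(t)}$ is replaced, for \emph{every} $t\ge1$, by an algebra of Weyl type. Let $\W_n$ be the algebra of differential operators on $\C^*\times\C^n$, and let $\Irr\W_n$ be the set of isomorphism classes of its simple modules. At a fixed central charge, the simple smooth Ramond modules of depth $t$ are in explicit bijection with
$$\Z_2\times\Irr\W_n\quad\text{if }t=2n+1,\qquad\qquad \C\times\Irr\W_n\quad\text{if }t=2n+2.$$
The set $\Irr\W_0$ is known from \cite{B}. We do not list $\Irr\W_n$ for $n\ge1$. Our result says that this classical problem on Weyl algebras is exactly what remains.

Section \ref{S2} introduces modules that are smooth at several points. Section \ref{S3} constructs the simple ones from modules over solvable Lie superalgebras, see Theorem \ref{multi}. Section \ref{S4} passes to Weyl algebras, see Theorems \ref{weyl} and \ref{smooth}. The main result, Theorem \ref{main}, is proved in Section \ref{S5}. Section \ref{S6} records the consequence for vertex operator superalgebras, and Section \ref{S7} contains examples.

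We work over $\C$, and write $\N=\{0,1,2,\dots\}$ and $\mathbb P^1=\C\cup\{\infty\}$.

\section{Preliminaries}\label{S2}

Modules, submodules and subalgebras are $\Z_2$-graded, homomorphisms are even, and tensor products obey the sign rule. The word \emph{homogeneous} refers to parity only, and $\Pi$ denotes the change of parity. An element $x$ acts \emph{locally finitely} on a module if $\dim\C[x]v<\infty$ for every vector $v$. We use Dixmier's form of Schur's lemma: an even endomorphism of a simple module of at most countable dimension is a scalar.

\begin{Definition}
Let $\epsilon\in\{0,\frac12\}$. Consider the Lie superalgebra with even basis $L_m$ $(m\in\Z)$, $c$ and odd basis $G_r$ $(r\in\epsilon+\Z)$, in which $c$ is central and
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}c,\qquad
[L_m,G_r]=\left(\tfrac m2-r\right)G_{m+r},\\
[G_r,G_s]=2L_{r+s}+\tfrac13\delta_{r+s,0}\left(r^2-\tfrac14\right)c.
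\end{gather*}
It is the Ramond algebra $\R$ if $\epsilon=0$ and the Neveu-Schwarz algebra $\NS$ if $\epsilon=\frac12$. Its even part is the Virasoro algebra $\V$.
\end{Definition}

Throughout, $\g$ is one of $\R,\NS,\V$. For $\V$, everything involving odd elements is to be omitted, and a simple module is an ordinary simple module placed in one parity. We call $L_m$ and $G_r$ \emph{modes}, of degrees $m$ and $r$, and we give $c$ degree $0$. The signs of the degrees give $\g=\g_-\oplus\g_0\oplus\g_+$.

Define $L(f)$ for $f\in\C[z^{\pm1}]$ and $G(g)$ for $g\in z^\epsilon\C[z^{\pm1}]$ by linearity from $L(z^m)=L_m$ and $G(z^r)=G_r$. Write $f'=z\,df/dz$. Modulo $\C c$ we have
\begin{equation}\label{br}
\begin{gathered}
{}[L(f),L(h)]=L(f'h-fh'),\qquad [L(f),G(g)]=G(\tfrac12f'g-fg'),\\
[G(g_1),G(g_2)]=2L(g_1g_2).
\end{gathered}
\end{equation}
If $h\in\C[z]$ and $h(0)=1$, then in $\g$ itself
\begin{equation}\label{cent}
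[L(hz^m),L(hz^{-m})]=2mL(h^2)+\tfrac{m^3-m}{12}c .
\end{equation}
The substitution $z\mapsto z^{-1}$ corresponds to the automorphism
$$\omega:\quad L_m\mapsto -L_{-m},\qquad G_r\mapsto\sqrt{-1}\,G_{-r},\qquad c\mapsto-c.$$

For $f\neq0$, let $\ord_0f$ be the lowest exponent in $f$, and let $\ord_\infty f$ be minus the highest exponent. For $p\in\C^*$, let $\ord_pf$ be the order of vanishing at $p$.

\begin{Definition}
A finite set $P\subset\mathbb P^1$ is admissible if it does not contain both $0$ and $\infty$. For such $P$ and an integer $N\ge1$, let $\g(P,N)$ be the span of all $L(f)$ and $G(g)$ such that $f$ and $g$ have order at least $N$ at each point of $P$. A $\g$-module is $P$-smooth if each of its vectors is killed by $\g(P,N)$ for some $N$.
\end{Definition}

Thus $\{0\}$-smooth means smooth, and $\emptyset$-smooth means that $\g$ acts by zero. Taking $m=1,2$ in \eqref{cent} gives
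\begin{equation}\label{cin}
c\in[\g(P,N),\g(P,N)]\qquad\text{if }P\subset\C^*.
\end{equation}
This computation appears in \cite{OW}.

\begin{Definition}
Let $x=L(f)+\gamma c$ or $x=G(f)$ be a homogeneous element of $\g\setminus\g_0$. Its zero set $Z(x)$ consists of the zeros of $f$ in $\C^*$, together with $0$ if $x\in\g_0+\g_+$, and with $\infty$ if $x\in\g_0+\g_-$.
\end{Definition}

The set $Z(x)$ is admissible because $x\notin\g_0$. For even $x$ it is the zero set of the vector field $f(z)z\,d/dz$. For odd $x$, the element $x^2=\frac12[x,x]$ lies outside $\g_0$, and $Z(x^2)=Z(x)$.

We now attach a local algebra $\g^p$ to each $p\in\mathbb P^1$. Let
$$\K=\spn\{L_m,G_r\mid m\ge-1,\ r\ge-\tfrac12\}\subset\NS .$$
Put $\g^0=\g^\infty=\g$. For $p\in\C^*$ put $\g^p=\K$ if $\g=\R$ or $\NS$, and $\g^p=\K_{\bar0}$ if $\g=\V$. Let $\hat\g^p$ be the completion in which infinite sums of modes of positive degree are allowed. It acts on every smooth $\g^p$-module.

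Define $\iota_p:\g\to\hat\g^p$ as follows. Let $\iota_0={\rm id}$ and $\iota_\infty=\omega$. For $p\in\C^*$, fix a square root of $p$, expand $f(pe^s)=\sum_{j\geq0}f_js^j$ and $g(pe^s)=\sum_{j\ge0}g_js^j$, and put
$$\iota_pL(f)=\sum_{j\ge0}f_jL_{j-1},\qquad \iota_pG(g)=\sum_{j\ge0}g_jG_{j-\frac12},\qquad \iota_pc=0 .$$
Since $z\,d/dz=d/ds$, formulas \eqref{br} show that $\iota_p$ is a homomorphism. For admissible $P$ write $\g^P=\bigoplus_{p\in P}\g^p$, $\hat\g^P=\bigoplus_{p\in P}\hat\g^p$ and $\iota=(\iota_p)_{p\in P}$. A $\g^P$-module is \emph{smooth} if it is smooth over each summand.

Let $\fu_N\subset\hat\g^P$ consist of the elements whose component at $p$ involves only degrees $\ge N$ if $p\in\{0,\infty\}$, and only degrees $\ge N-1$ if $p\in\C^*$.

\begin{Proposition}\label{local}
Let $P$ be admissible.
\begin{enumerate}
\item[\rm(1)] The map $\g\to\hat\g^P/\fu_N$ is onto. Its kernel is $\g(P,N)+\C c$ if $P\subset\C^*$, and $\g(P,N)$ otherwise.
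\item[\rm(2)] Pullback along $\iota$ is an isomorphism from the category of smooth $\g^P$-modules to the category of $P$-smooth $\g$-modules.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The kernel is read off from the definitions. If $P\subset\C^*$, surjectivity is the Chinese remainder theorem. If $0\in P$, first choose an element with the required image at $0$. Then correct its jets at the other points by elements of $L(z^N\C[z])+G(z^{N+\epsilon}\C[z])$. The case $\infty\in P$ is symmetric.

(2) The pullback of a smooth module is $P$-smooth. Conversely, let $M$ be $P$-smooth. If $P\subset\C^*$, then $cM=0$: the annihilator of a homogeneous vector is a subalgebra, so \eqref{cin} applies. Given $\alpha\in\hat\g^P$ and $v\in M$, choose $N$ with $\g(P,N)v=0$ and $x\in\g$ with $\iota x\equiv\alpha\bmod\fu_N$, and put $\alpha v=xv$. By (1) this is well defined, and it is the only possible smooth extension of the action.

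For homogeneous $\alpha,\beta$, choose $x,y$ of the same parities approximating them modulo $\fu_{N'}$. If $N'$ is large, then $\alpha\beta v=xyv$, $\beta\alpha v=yxv$ and $\iota[x,y]\equiv[\alpha,\beta]\bmod\fu_N$. So we have defined a representation. Its definition shows that every $\g$-homomorphism is a $\g^P$-homomorphism.
\end{proof}

From now on we identify these two categories.

\section{Construction of simple $P$-smooth modules}\label{S3}

Let $\fl$ be one of the local algebras $\R,\NS,\V,\K,\K_{\bar0}$. For $t\in\N$ put
$$\fb=\bigoplus_{i\ge0}\fl_i,\qquad \fm^{(t)}=\bigoplus_{i>t}\fl_i,\qquad \fb^{(t)}=\fb^{(t)}(\fl)=\fb/\fm^{(t)} .$$
For a $\fb$-module $V$ let $\Ind(V)=U(\fl)\otimes_{U(\fb)}V=U(\fl_-)\otimes V$. If $M$ is a module over $\fl$ or $\fb$, the vectors killed by $\fm^{(t)}$ form a $\fb$-submodule $M^{(t)}$. The least $t\in\N$ with $M^{(t)}\ne0$, if there is one, is the \emph{depth} of $M$.

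The plan of this section follows \cite{MZ,LPX,CYZ}. To handle several points we need their results in the presence of a commuting algebra, and for $\K$ as well, so we give uniform proofs.

For modes $y,a_1,\dots,a_n$, moving $y$ to the right gives
\begin{equation}\label{move}
y\,a_1\cdots a_nv=\sum_{I\subset\{1,\dots,n\}}\pm\Big(\prod_{i\notin I}a_i\Big)y_Iv,
\qquad y_I=[\cdots[y,a_{i_1}],\dots,a_{i_s}],
\end{equation}
where $I=\{i_1<\dots<i_s\}$ and the product is taken in the original order.

\begin{Lemma}\label{nil}
If an $\fl$-module $M$ is generated by $M^{(t)}$, then $M$ is smooth, and every nonzero submodule of $M$ contains a nonzero vector of $M^{(t)}$.
\end{Lemma}

\begin{proof}
The subspaces $M_d=\sum_{0\le j\le d}U(\fl_-)_{-j}M^{(t)}$ exhaust $M$ and vanish for $d<0$. By \eqref{move}, modes of degree greater than $t+d$ kill $M_d$, and $\fm^{(t)}M_d\subset M_{d-\frac12}$. Both claims follow.
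\end{proof}

In the rest of the section, $\fh$ is any Lie superalgebra of at most countable dimension.

\begin{Lemma}\label{inj}
Let $t\ge1$ and let $V$ be a nonzero $\fb^{(t)}\oplus\fh$-module. Then $V$ has depth $t$ if and only if $L_t$ is injective on $V$. If $V$ is simple, then $L_t$ is either zero or bijective on $V$.
\end{Lemma}

\begin{proof}
The ideal $\fm^{(t-1)}/\fm^{(t)}$ is spanned by $L_t$ and an odd element $\theta$, equal to $G_t$, $G_{t-\frac12}$ or $0$. On $V$ we have $[L_t,\theta]=0$ and $\theta^2\in\C L_t$. If $\ker L_t\ne0$, then $\theta$ acts on this kernel with square zero, so $V^{(t-1)}\ne0$. The converse is clear.

Suppose that $V$ is simple and $L_tV\neq0$. Then the submodule $V^{(t-1)}$ is zero, so $L_t$ is injective. The submodule $L_tV+\theta V$ is all of $V$. Applying $\theta$ gives $\theta V\subset L_tV$, so $L_tV=V$.
\end{proof}

\begin{Lemma}\label{key}
Let $V$ be a $\fb^{(t)}$-module. Then $\Ind(V)^{(t)}=V$ in each of the following cases:
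\begin{enumerate}
\item[\rm(a)] $t\ge1$ and $L_t$ is injective on $V$;
\item[\rm(b)] $t=0$, $V$ is torsion free over $\C[L_0]$, and $c$ (if it belongs to $\fl$) acts as a scalar.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $0\neq w\in\Ind(V)^{(t)}$. For a negative mode $a$, let $\partial_a$ be the left partial derivative on the supersymmetric algebra $\Sym(\fl_-)$.

(a) Give a mode of degree $-k<0$ the weight $k+\frac12$, and give $V$ weight $0$. Filter $\Ind(V)$ by the total weight of the expressions $a_1\cdots a_nv$. Replacing a product of two negative modes by their bracket lowers the weight. Hence $\gr\Ind(V)=\Sym(\fl_-)\otimes V$ by the PBW theorem.

Let $y$ be a mode of degree $t+k$ with $k>0$. Consider a term of \eqref{move} with $|I|=s$ and $\sum_{i\in I}\deg a_i=-j$. If $j<k$, the term is zero. If $k\le j\le t+k$, then $s\geq1$ and $y_Iv\in V$, so the weight drops by $j+\frac s2$. If $j>t+k$, then $y_I$ is a multiple of a negative mode, and the weight drops by $t+k+\frac{s-1}2\ge k+1$. So the drop is at least $k+\frac12$, with equality only for $s=1$ and $j=k$. Therefore $y$ induces on $\gr\Ind(V)$ the operator
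$$\sum_{\deg a=-k}[y,a]\,\partial_a,$$
where $[y,a]\in\fl_t$ acts on the factor $V$. All these operators kill the symbol $\bar w$ of $w$.

If $\fl\neq\R$, there is at most one mode of each degree. Since $[L_{t+k},L_{-k}]=(t+2k)L_t$ and $[G_{t+k},G_{-k}]=2L_t$, we get $\partial_a\bar w=0$ for all negative modes $a$. If $\fl=\R$, put $w_1=\partial_{L_{-k}}\bar w$ and $w_2=\partial_{G_{-k}}\bar w$. Then
$$(t+2k)L_tw_1+\tfrac{t+3k}{2}G_tw_2=0,\qquad 2L_tw_2+\left(t+\tfrac{3k}2\right)G_tw_1=0 .$$
On $V$ we have $G_t^2=0$ and $[L_t,G_t]=0$. Applying $L_t$ to the first equation and using the second gives $L_t^2w_1=0$. So $w_1=0$, and then $w_2=0$. In all cases $\bar w$ is killed by every $\partial_a$. It therefore has weight $0$, and $w\in V$.

(b) We adapt the usual computation of the leading term of the Shapovalov form. We may assume that $V$ is finitely generated. Put $T=G_0$ if $\fl=\R$, and $T=L_0$ otherwise. Then $V$ is finitely generated and torsion free over $\C[T]$. For $\R$ this holds because $G_0^2=L_0-\frac c{24}$, so that $\phi(-G_0)\phi(G_0)$ is a nonzero polynomial in $L_0$ for every nonzero polynomial $\phi$. Choose a $\C[T]$-basis $\{e_i\}$ of $V$.

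Now give weight $1$ to $G_0$ and to each negative mode, weight $2$ to $L_0$, and weight $0$ to the $e_i$. Filter $\Ind(V)$ by the weight of the expressions $a_1\cdots a_nT^me_i$. Then $\gr\Ind(V)=\Sym(\fl_-)\otimes\gr V$, and $L_0$ induces an injective operator of weight $2$ on $\gr V$.

Let $y$ be a positive mode. A term of \eqref{move} with $|I|=s$ vanishes if $\deg y_I>0$, in particular if $s=0$. It raises the weight by at most $2-s$ if $y_I$ is even of degree $0$, and by at most $1-s$ otherwise. So $y$ raises the weight by at most $1$. For $L_{-k}\in\fl_-$ and $G_{-k}\in\fl_-$, the operators of weight $1$ induced by $L_k$ and $G_k$ are $2kL_0\partial_{L_{-k}}$ and $2L_0\partial_{G_{-k}}$ respectively. It follows that $\bar w\in1\otimes\gr V$. Subtracting a vector of $V$ from $w$ lowers its weight, and induction on the weight gives $w\in V$.
\end{proof}

\begin{Proposition}\label{one}
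For each $t\in\N$, the map $S\mapsto S^{(t)}$ is a bijection between the isomorphism classes of simple $\fl\oplus\fh$-modules of depth $t$ and those of simple $\fb^{(t)}\oplus\fh$-modules of depth $t$. The inverse sends $V$ to $\Ind(V)$ if $t\ge1$, and to the unique simple quotient of $\Ind(V)$ if $t=0$.
\end{Proposition}

\begin{proof}
Let $t\ge1$. If $V$ is simple of depth $t$, then every nonzero submodule of $\Ind(V)$ meets $V$ nontrivially, by Lemmas \ref{nil}--\ref{key}. So $\Ind(V)$ is simple. It satisfies $\Ind(V)^{(t)}=V$ and has depth $t$. Conversely, let $S$ be simple of depth $t$ and put $V=S^{(t)}$. Then $L_t$ is injective on $V$ by Lemma \ref{inj}. The kernel of the surjection $\Ind(V)\to S$ meets $V$ trivially, so it is zero by Lemmas \ref{nil} and \ref{key}. A proper nonzero submodule of $V$ would induce one of $S$. Hence $V$ is simple.

Let $t=0$, let $S$ be simple of depth $0$, and put $V=S^{(0)}$. Suppose that $V$ is torsion free over $\C[L_0]$. The preceding argument, with Lemma \ref{key}(b), shows that $V$ is simple over $\fl_0\oplus\fh$. Then $L_0$, which is central in this algebra, acts as a scalar. This contradiction shows that $L_0$ has a nonzero eigenspace $V_\lambda\subset V$.

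For any nonzero $\fl_0\oplus\fh$-submodule $V'\subset V_\lambda$ we have $S=U(\fl_-)V'$. Hence $L_0$ is diagonalizable on $S$, its eigenvalues lie in $\lambda+\frac12\N$, and its $\lambda$-eigenspace is $V'$. This determines both $\lambda$ and $V'$. So $V=V_\lambda$, and $V$ is simple.

Finally, let $V$ be a simple $\fl_0\oplus\fh$-module. Then $L_0$ acts on $V$ as a scalar $\lambda$, and every proper submodule of $\Ind(V)$ lies in the sum of the other eigenspaces. So $\Ind(V)$ has a unique simple quotient $S$, and $V\subset S^{(0)}$. Equality holds because $S^{(0)}$ is simple.
\end{proof}

A simple $P$-smooth $\g$-module $S$ has a depth $t_p$ over each $\g^p$. We call $\bt=(t_p)_{p\in P}$ its depth. Let $S^{(\bt)}$ be the space of vectors killed by the elements of $\g^p$ of degree greater than $t_p$, for all $p\in P$. It is a module over the finite dimensional solvable Lie superalgebra
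$$\fb^{(\bt)}=\bigoplus_{p\in P}\fb^{(t_p)}(\g^p).$$
We write $L^p_m$ for the mode $L_m$ of $\g^p$.

\begin{Theorem}\label{multi}
Let $P$ be admissible and $\bt\in\N^P$. The map $S\mapsto V=S^{(\bt)}$ is a bijection between the isomorphism classes of simple $P$-smooth $\g$-modules of depth $\bt$ and those of simple $\fb^{(\bt)}$-modules on which $L^p_{t_p}$ is bijective whenever $t_p\ge1$.

The module $S$ is recovered from $V$ by inducing at each point in turn, passing to the simple quotient when $t_p=0$. The summand $\g^p$ kills $S$ if and only if $t_p=0$ and $\g^p_0V=0$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{one} at one point after another, with $\fh$ the sum of the algebras at the remaining points. We must check that a step $M\mapsto M^{(t_p)}$ at $p$ preserves the depth at another point $q$. For $d\in\N$, the vectors of $M$ killed by all modes of degree greater than $d$ at $q$ form a $\g^p$-submodule. By Lemma \ref{nil}, this submodule is nonzero if and only if it meets $M^{(t_p)}$ nontrivially, as required. Lemma \ref{nil} also shows that the modules constructed are smooth at each point, and Lemma \ref{inj} translates the condition on the depth of $V$.

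Suppose that $t_p=0$ and $\g_0^pV=0$. Then $V$ defines a simple smooth $\g^{P\setminus\{p\}}$-module $S'$. With $\g^p$ acting by zero, $S'$ has depth $\bt$ and $S'^{(\bt)}=V$. So $S\cong S'$. The converse is clear.
\end{proof}

\section{Simple modules over the solvable quotients}\label{S4}

We keep the local algebra $\fl$, fix $t\ge1$, and put $n=\lfloor\frac{t-1}2\rfloor$. Let $A_n$ be the Weyl algebra with even generators $u_j,\partial_j$ $(1\le j\le n)$, where $[\partial_i,u_j]=\delta_{ij}$. Starting from $\C[\tau^{\pm1}]$, form an algebra $C_t$, commutative in the ordinary sense, by adjoining
\begin{itemize}
\item an even polynomial variable $\mu$, if $t$ is even;
\item an odd element $\xi$ with $\xi^2=\tau$, if $\fl$ has a mode $G_{t/2}$;
\item an even polynomial variable $c$, if $c\in\fl$.
\end{itemize}
Let $B_t=\bigoplus_{k\ge0}C_tE^k$ be the skew polynomial ring in an even variable $E$ with
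$$[E,\tau]=2\tau,\qquad[E,\mu]=\mu,\qquad[E,\xi]=\xi,\qquad[E,c]=0 .$$
Define
$$\D_t(\fl)=A_n\otimes B_t\quad(t\ge1),\qquad\qquad\D_0(\fl)=U(\fl_0).$$

We first remove the odd modes in pairs $G_r,G_{t-r}$. For $\R$ and $t=1$ this is the argument of \cite[Proposition 4.6]{CYZ}. Let $\fa^{(t)}$ be the even part of $\fb^{(t)}$. If $r\ge0$ is the degree of an odd mode of $\fl$, then $\fa^{(t)}+\sum_{s\ge r}\C G_s$ is a subalgebra of $\fb^{(t)}$. Its modes $G_s$ with $s>t-r$ span an ideal. The quotient is
$$\fq_r=\fa^{(t)}\oplus\bigoplus_{r\le s\le t-r}\C G_s .$$
For the smallest $r$ we have $\fq_r=\fb^{(t)}$. Below, $H$ is an arbitrary unital associative superalgebra.

\begin{Lemma}\label{odd}
Let $r<t/2$. Then $V\mapsto\ker G_{t-r}$ is an equivalence from the category of $U(\fq_r)\otimes H$-modules on which $L_t$ is bijective to the corresponding category for $\fq_{r+1}$. Its inverse is the induction $Y\mapsto Y\oplus(G_r\otimes Y)$.
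\end{Lemma}

\begin{proof}
Put $\theta=G_{t-r}$, and note that $t-r\ge r+1$. The basis elements of $\fq_r$ other than $G_r$ span a subalgebra $\fq'$. The line $\C\theta$ is an ideal of $\fq'$, and $\fq'/\C\theta=\fq_{r+1}$. In $\fq_r$ we have
$$[\theta,\theta]=0,\qquad[\theta,L_t]=0,\qquad[\theta,G_r]=2L_t,\qquad[L_t,G_r]\in\C\theta .$$

Given $V$, the space $Y=\ker\theta$ is therefore a $\fq_{r+1}$-module on which $L_t$ is bijective. For $w,w'\in Y$ we have
\begin{equation}\label{theta}
\theta(w+G_rw')=2L_tw'.
\end{equation}
So the natural map $\Ind_{\fq'}^{\fq_r}Y\to V$ is injective. It is onto: for $v\in V$, both $w'=\frac12L_t^{-1}\theta v$ and $v-G_rw'$ lie in $Y$.

Conversely, given $Y$, formula \eqref{theta} holds in $\Ind_{\fq'}^{\fq_r}Y$ and shows that $\ker\theta=Y$. Also $L_t(G_r\otimes w)=G_r\otimes L_tw$, so $L_t$ is bijective on the induced module. All these constructions are natural and respect the action of $H$.
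\end{proof}

Next we treat the even modes. It is classical that suitable localizations of enveloping algebras of solvable Lie algebras split off Weyl algebras, see \cite{Mc}. We need an exact form of this, which we obtain by the method of \cite[Section 4.7]{D}. Let $\fn=\spn\{L_1,\dots,L_t\}\subset\fb^{(t)}$. The element $\tau=L_t$ is central in $\fn$.

\begin{Lemma}\label{even}
There is an isomorphism of $\Z$-graded $\C[\tau^{\pm1}]$-algebras
$$U(\fn)[\tau^{-1}]\cong
\begin{cases}A_n\otimes\C[\tau^{\pm1}],&t\text{ odd},\\ A_n\otimes\C[\tau^{\pm1},\mu],&t\text{ even},\end{cases}$$
where $\deg u_j=t-j=-\deg\partial_j$, $\deg\tau=t$ and $\deg\mu=t/2$.
\end{Lemma}

\begin{proof}
For $1\le j\le n+1$, let $\fn_j$ be the quotient of $\spn\{L_j,\dots,L_t\}$ by the span of the central elements $L_i$ with $t-j<i<t$. It has the basis $\{L_i\mid j\le i\le t-j\}\cup\{L_t\}$. Put $R_j=U(\fn_j)[\tau^{-1}]$. Then $\fn_1=\fn$, and $R_{n+1}$ is $\C[\tau^{\pm1}]$ for odd $t$ and $\C[\tau^{\pm1},L_{t/2}]$ for even $t$. It suffices to prove that $R_j\cong A_1\otimes R_{j+1}$ for $j\le n$, with the stated degrees.

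In $R_j$ put
$$u=L_{t-j},\qquad\partial=\frac{\tau^{-1}L_j}{2j-t},\qquad\text{so that }[\partial,u]=1 .$$
The basis elements other than $L_j$ span an ideal $\fn'$ of $\fn_j$. The element $u$ is central in $R'=U(\fn')[\tau^{-1}]$, and $R'/uR'=R_{j+1}$. Since $\fn_j$ is nilpotent, $\delta=\ad\partial$ is a locally nilpotent derivation of $R'$. For $a\in R'$ we have
$$\pi(a):=\sum_{k\ge0}\frac{(-u)^k}{k!}\delta^k(a)\in\ker\delta,\qquad a=\sum_{k\ge0}\frac{u^k}{k!}\,\pi(\delta^ka).$$
Applying powers of $\delta$ shows that the powers of $u$ are independent over $\ker\delta$. Thus $R'=\C[u]\otimes\ker\delta$, and $\ker\delta\cong R'/uR'=R_{j+1}$. By the PBW theorem $R_j=\bigoplus_kR'\partial^k$, and $\partial$ commutes with $\ker\delta$. Hence $R_j=A_1\otimes\ker\delta$. All the identifications preserve degrees and $\tau$.
\end{proof}

\begin{Theorem}\label{weyl}
For $t\ge1$, the category of $U(\fb^{(t)})\otimes H$-modules on which $L_t$ is bijective is equivalent to the category of $\D_t(\fl)\otimes H$-modules. If $V$ corresponds to $X$, then as an $H$-module $V$ is a finite direct sum of copies of $X$ and $\Pi X$.
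\end{Theorem}

\begin{proof}
Repeated use of Lemma \ref{odd} replaces $\fb^{(t)}$ by $\fq=\fa^{(t)}\oplus\C G_{t/2}$ if $\fl$ has a mode $G_{t/2}$, and by $\fq=\fa^{(t)}$ otherwise. In the first case $\xi=G_{t/2}$ commutes with $\fn$ in $\fq$, and $\xi^2=\tau$.

By the PBW theorem and Lemma \ref{even}, the algebra $U(\fq)[\tau^{-1}]$ is the skew polynomial ring in $L_0$ over $A_n\otimes C_t$, where $[L_0,a]=-(\deg a)a$. The element
$$E=-\frac2t\Big(L_0+\sum_{j=1}^n(t-j)u_j\partial_j\Big)$$
commutes with $A_n$ and satisfies the defining relations of $B_t$. Using $E$ as the variable in place of $L_0$ gives $U(\fq)[\tau^{-1}]\cong A_n\otimes B_t$. The last claim follows from the form of the inverse functor in Lemma \ref{odd}.
\end{proof}

We spell out the result for smooth modules, so let $\fl=\g$. Put $\W_n=\C\langle u_0^{\pm1},\partial_0\rangle\otimes A_n$ with $[\partial_0,u_0]=1$, and let $\Irr\W_n$ be the set of isomorphism classes of its ordinary (ungraded) simple modules. Consider the subalgebra
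$$\fp^{(t)}=\spn\{L_m,G_r,c\mid m\ge0,\ r>t/2\}\subset\g .$$
An ordinary $\fa^{(t)}$-module $Y$ becomes a purely even $\fp^{(t)}$-module if the odd modes and the $L_m$ with $m>t$ act by zero. Put $M(Y)=U(\g)\otimes_{U(\fp^{(t)})}Y$.

\begin{Theorem}\label{smooth}
Let $t\ge1$, $n=\lfloor\frac{t-1}2\rfloor$ and $l\in\C$. Let $\mathcal Y$ be the set of isomorphism classes of ordinary simple $\fa^{(t)}$-modules on which $L_t\ne0$ and $c=l$.
\begin{enumerate}
\item[\rm(1)] The set $\mathcal Y$ is in bijection with $\Irr\W_n$ if $t$ is odd, and with $\C\times\Irr\W_n$ if $t$ is even.
\item[\rm(2)] If $\g$ has a mode $G_{t/2}$, the modules $M(Y)$, $Y\in\mathcal Y$, form a complete list without repetition of the simple smooth $\g$-modules of depth $t$ and central charge $l$. Otherwise the modules $M(Y)$ and $\Pi M(Y)$, $Y\in\mathcal Y$, form such a list.
\end{enumerate}
The remaining simple smooth modules, those of depth $0$, are the simple highest weight modules.
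\end{Theorem}

\begin{proof}
(1) By Lemma \ref{inj} and Theorem \ref{weyl} for $\V$, the set $\mathcal Y$ consists of the ordinary simple modules over $\D_t(\V)/(c-l)$. For odd $t$ this algebra is $\W_n$, by $\tau=u_0$ and $E=2u_0\partial_0$.

For even $t$, the element $\mu^2\tau^{-1}$ is central, so it acts on a simple module as a scalar $\zeta$. If $\zeta=0$, then $\ker\mu$ is a nonzero submodule, so $\mu$ acts by zero. The quotient by $\mu$ is $\W_n$, as for odd $t$. If $\zeta\ne0$, the quotient by $\mu^2\tau^{-1}-\zeta$ is $\W_n$, by $\mu=u_0$, $\tau=u_0^2/\zeta$ and $E=u_0\partial_0$.

(2) By Theorem \ref{multi} and Lemma \ref{odd}, the modules in question correspond to the simple $\fq$-modules on which $L_t$ is bijective and $c=l$. Here $\fq$ is as in the proof of Theorem \ref{weyl}. If $\fq=\fa^{(t)}$, these are the modules $Y$ and $\Pi Y$. Otherwise the odd element $G_{t/2}$ acts bijectively, so $X\mapsto X_{\bar0}$ is an equivalence onto the category of ordinary $\fa^{(t)}$-modules with $L_t$ bijective. Its inverse is induction from $\fa^{(t)}$ to $\fq$. In both cases, transitivity of induction identifies the $\g$-module attached to $Y$ with $M(Y)$.

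The statement on depth $0$ is Proposition \ref{one} with $\fh=0$.
\end{proof}

In particular, the simple smooth modules of positive depth over $\R$, $\NS$ and $\V$ are all obtained from the same modules $Y$.

\section{Simple modules with a locally finite element}\label{S5}

Petukhov and Sierra \cite{PS} proved that a subalgebra of finite codimension in $\V$ contains $c$ and all multiples of some nonzero vector field. We need a super version of this, with control of the zeros.

\begin{Lemma}\label{codim}
Let $\fk$ be a subalgebra of $\g$.
\begin{enumerate}
\item[\rm(1)] If $\fk$ is a subalgebra of finite codimension in $\g_+$, then $\fk\supset\g(Q\cup\{0\},N)$ for some finite $Q\subset\C^*$ and some $N$.
\item[\rm(2)] If $\fk$ has finite codimension in $\g$, then $\fk\supset\g(Q,N)$ for some finite $Q\subset\C^*$ and some $N$.
\end{enumerate}
Suppose in addition that $[L(f),\fk]\subset\fk$, where $f\in\C[z]$ in case {\rm(1)} and $f\in\C[z^{\pm1}]$ in case {\rm(2)}. Then $Q$ can be chosen to consist of zeros of $f$.
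\end{Lemma}

\begin{proof}
In case (1) put $\fe=\g_+$ and $\cO=\C[z]$. In case (2) put $\fe=\g/\C c$ and $\cO=\C[z^{\pm1}]$. Let $\bar\fk$ be the image of $\fk$ in $\fe$. Each nonzero parity component of $\fe$ is a free $\cO$-module of rank one, under $h\cdot L(g)=L(hg)$ and $h\cdot G(g)=G(hg)$. For homogeneous $y\in\fe$ and $h\in z\cO$, formulas \eqref{br} give
\begin{equation}\label{trick}
[L(zh),y]-[L(h),z\cdot y]=\kappa\,zh\cdot y,
\end{equation}
where $\kappa=2$ for even $y$ and $\kappa=\frac32$ for odd $y$.

The kernel $\fk'$ of the action of $\bar\fk$ on the finite dimensional space $\fe/\bar\fk$ has finite codimension in $\fe$, and $[\fe,\fk']\subset\bar\fk$. So each nonzero parity component of $\fe$ contains some $y\ne0$ with $y\in\fk'$ and $z\cdot y\in\fk'$. By \eqref{trick}, $z^2\cO\cdot y\subset\bar\fk$. Hence the largest $\cO$-submodule $J$ of $\fe$ contained in $\bar\fk$ has the form
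$$J=\cO\cdot L(g_0)\oplus\cO\cdot G(g_1),\qquad g_0,g_1\ne0 .$$
Let $Q$ be the set of zeros of $g_0g_1$ in $\C^*$, and take $N$ large. This proves (1). In case (2) we get $\g(Q,N)\subset\fk+\C c$. Then $c\in[\fk,\fk]\subset\fk$ by \eqref{cin}, and (2) follows.

Now let $\fk$ be stable under $\ad L(f)$. For $y\in J$ and $h\in\cO$ we have
$$h\cdot[L(f),y]=[L(f),h\cdot y]+fh'\cdot y\in\bar\fk .$$
So $J$ is stable under $\ad L(f)$. By \eqref{br} this means that $fg_i'\in\cO g_i$ for $i=0,1$. At a zero $p\in\C^*$ of $g_i$ we have $\ord_pg_i'=\ord_pg_i-1$. Hence $f(p)=0$.
\end{proof}

The next theorem needs neither simplicity nor a central charge. Its first step extends an observation made for a single mode in \cite[Section 3]{MZ}.

\begin{Theorem}\label{lf}
Let $x\in\g\setminus\g_0$ be homogeneous. Every $\g$-module $M$ on which $x$ acts locally finitely is $Z(x)$-smooth.
\end{Theorem}

\begin{proof}
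If $x$ is odd, replace it by $x^2$. So let $x=L(f)+\gamma c$ with $f$ not constant. After twisting by $\omega$ if necessary, the highest exponent $d$ of $f$ is positive.

Any vector of $M$ lies in a finite dimensional graded $x$-stable subspace $F$. The annihilator $\fk=\{y\in\g\mid yF=0\}$ is a subalgebra stable under $\ad x$. For $y\in\g$, choose a finite dimensional $x$-stable subspace $F'\supset yF$. All the elements $(\ad x)^ky$ map $F$ into $F'$. As ${\rm Hom}(F,F')$ is finite dimensional, some nonzero polynomial in $\ad x$ sends $y$ into $\fk$. Thus $\g/\fk$ is a torsion $\C[\ad x]$-module.

Suppose that $f\in\C[z]$, so that $0\in Z(x)$. Then $\g_+$ is stable under $\ad x$. For large $m$, the element $[x,L_m]$ is a nonzero multiple of $L_{m+d}$ plus modes of smaller positive degree, and the same holds for the odd modes. So $\g_+$ is finitely generated over $\C[\ad x]$. Its torsion quotient $\g_+/(\fk\cap\g_+)$ is therefore finite dimensional. Lemma \ref{codim}(1), applied to $\fk\cap\g_+$, gives $\fk\supset\g(Z(x),N)$ for some $N$.

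Suppose that $f\notin\C[z]$. The same argument now applies to the modes of large positive degree and, using the lowest exponent of $f$, to those of large negative degree. So $\g$ is finitely generated over $\C[\ad x]$, and $\fk$ has finite codimension in $\g$. Lemma \ref{codim}(2) gives $\fk\supset\g(Z(x),N)$ for some $N$.
\end{proof}

\begin{Lemma}\label{cap}
If $P$ and $Q$ are admissible, a module that is both $P$-smooth and $Q$-smooth is $(P\cap Q)$-smooth.
\end{Lemma}

\begin{proof}
If $P\cup Q$ is admissible, then
\begin{equation}\label{sum}
\g(P\cap Q,N)=\g(P,N)+\g(Q,N).
\end{equation}
Indeed, let $y\in\g(P\cap Q,N)$. By Proposition \ref{local}(1) for $P\cup Q$, there is $y_1\in\g$ whose truncated expansions vanish on $P$ and agree with those of $y$ on $Q$. After discarding the $c$-component of $y_1$, we have $y_1\in\g(P,N)$ and $y-y_1\in\g(Q,N)$.

It remains to treat the case $0\in P$, $\infty\in Q$. The annihilator $\fk$ of a homogeneous vector contains $\g(P,N)$ and $\g(Q,N)$ for large $N$. These have finite codimension in $\g_+$ and $\g_-$ respectively. By Lemma \ref{codim}(2), after increasing $N$ we have $\fk\supset\g(Q',N)$ for some finite $Q'\subset\C^*$. Applying \eqref{sum} twice gives $\fk\supset\g(P\cap Q'\cap Q,N)\supset\g(P\cap Q,N)$.
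\end{proof}

So a module that is $P$-smooth for some admissible $P$ has a smallest such set, which we call its \emph{support}.

\begin{Definition}
A datum is a triple $(P,\bt,X)$, where $P$ is admissible, $\bt\in\N^P$, and $X$ is a simple module over $\bigotimes_{p\in P}\D_{t_p}(\g^p)$ such that $\g_0^pX\ne0$ whenever $t_p=0$.
\end{Definition}

Apply Theorem \ref{weyl} at each point with $t_p\ge1$, taking for $H$ the tensor product of the algebras at the other points, with the relevant elements $L^q_{t_q}$ inverted. This turns $X$ into a simple $\fb^{(\bt)}$-module. Theorem \ref{multi} then gives a simple $P$-smooth $\g$-module, which we denote by $S(P,\bt,X)$. We can now state the main result.

\begin{Theorem}\label{main}
Let $\g$ be the Ramond, Neveu-Schwarz or Virasoro algebra. For a simple $\g$-module $S$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] some homogeneous element of $\g\setminus\g_0$ acts locally finitely on $S$;
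\item[\rm(2)] there is $0\ne v\in S$ with $\dim\g_+v<\infty$ or $\dim\g_-v<\infty$;
\item[\rm(3)] $S$ is $P$-smooth for some admissible set $P$;
\item[\rm(4)] $S\cong S(P,\bt,X)$ for some datum $(P,\bt,X)$.
\end{enumerate}
In {\rm(4)}, $P$ is the support of $S$, $\bt$ is its depth, and $X$ is unique up to isomorphism. Moreover, a given homogeneous $x\in\g\setminus\g_0$ acts locally finitely on $S(P,\bt,X)$ if and only if $P\subset Z(x)$ and $x$ has an eigenvector in this module.
\end{Theorem}

\begin{proof}
{\bf (1)$\Rightarrow$(3).} This is Theorem \ref{lf}.

{\bf (3)$\Rightarrow$(2).} If $\infty\notin P$, then $\g(P,N)\cap\g_+$ has finite codimension in $\g_+$. If $0\notin P$, the same holds for $\g_-$.

{\bf (2)$\Rightarrow$(3).} Using $\omega$ and passing to a homogeneous component, we may assume that $v$ is homogeneous and $\dim\g_+v<\infty$. By Lemma \ref{codim}(1), $\g(P,N)v=0$ for some $N$ and some admissible $P$ containing $0$. For any $y\in\g$ and any $N_1$, we have $[\g(P,N_2),y]\subset\g(P,N_1)$ when $N_2$ is large. So the vectors killed by some $\g(P,N_1)$ form a nonzero submodule, which is $S$.

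{\bf (3)$\Leftrightarrow$(4), and uniqueness.} Let $S$ be $P$-smooth and $p\in P$. By Proposition \ref{local}(2), $S$ is $(P\setminus\{p\})$-smooth if and only if $\g^p$ kills $S$. Theorems \ref{multi} and \ref{weyl} therefore give a bijection between the isomorphism classes of simple modules with support $P$ and depth $\bt$ and the isomorphism classes of modules $X$ for which $(P,\bt,X)$ is a datum. The support and the depth depend only on the isomorphism class of $S$.

{\bf The criterion for a given $x$.} The two conditions are necessary by Theorem \ref{lf}. Assume that they hold for $S=S(P,\bt,X)$. Replacing an odd $x$ by $x^2$, we may assume that $x$ is even. Since $P\subset Z(x)$, each $\iota_p(x)$ with $p\in P$ involves only nonnegative degrees. So $\ad\iota(x)$ preserves the subspace $\hat\g^P_{\ge-k}$ of elements involving only degrees $\ge-k$, for every $k$.

If $F\subset S$ is finite dimensional and $x$-stable, then $\hat\g^P_{\ge-k}F$ is $x$-stable. It is finite dimensional by smoothness. Hence the vectors on which $x$ acts locally finitely form a submodule. This submodule contains an eigenvector, so it is $S$.

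{\bf (4)$\Rightarrow$(1).} Choose $v\ne0$ and $N$ with $\g(P,N)v=0$, and choose an even $x\in\g(P,N)\setminus\g_0$. Then $P\subset Z(x)$ and $xv=0$, so the criterion applies.
\end{proof}

For $\g=\R$ and $x=L_t$ with $t>0$ we have $Z(x)=\{0\}$, and \cite[Theorem 4.3]{CYZ} is recovered from Theorem \ref{main} and Proposition \ref{one}. We can also say exactly which elements may replace $L_t$ as a test for smoothness.

\begin{Corollary}
For homogeneous $x\in\g$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] every simple $\g$-module on which $x$ acts locally finitely is smooth;
\item[\rm(2)] modulo $\C c$, $x$ is a nonzero multiple of a mode $L_m$ or $G_r$ of positive degree.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition (2) says that $x\notin\g_0$ and $Z(x)\subset\{0\}$. It implies (1) by Theorem \ref{lf}. If $x\in\g_0$, a nontrivial simple lowest weight module violates (1). Suppose that $x\notin\g_0$ and $0\ne p\in Z(x)$. Take a simple $\g_0^p$-module $X$ on which $L_0^p=1$. It is finite dimensional, and it is an $x$-stable subspace of $S(\{p\},0,X)$. By Theorem \ref{main}, $x$ acts locally finitely on this module. The module is not smooth, because its support is $\{p\}$.
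\end{proof}

\section{Weak modules for vertex operator superalgebras}\label{S6}

Let $\bar W(0,l)$ be the universal Neveu-Schwarz vertex operator superalgebra of central charge $l$, and let $\psi$ be its parity automorphism. By \cite{L} (see also \cite[Lemma 5.1]{CYZ}), weak $\psi$-twisted $\bar W(0,l)$-modules are the same as smooth $\R$-modules of central charge $l$. The algebra $\R$ has a mode $G_{t/2}$ exactly when $t$ is even. Theorem \ref{smooth} thus gives the following refinement of \cite[Proposition 5.2]{CYZ}.

\begin{Proposition}
For every $l\in\C$, the isomorphism classes of simple weak $\psi$-twisted $\bar W(0,l)$-modules that are not highest weight modules are in bijection with
$$\bigsqcup_{n\ge0}\big(\Z_2\times\Irr\W_n\big)\ \sqcup\ \bigsqcup_{n\ge0}\big(\C\times\Irr\W_n\big).$$
The two sets indexed by $n$ give the modules of depths $2n+1$ and $2n+2$ respectively.
\end{Proposition}

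\section{Examples}\label{S7}

Throughout this section $\g=\R$.

\subsection{Smooth modules of depths three and four}

Let $Y$ be any simple $\W_1$-module. For $t=3$, the isomorphisms of Section \ref{S4} make $Y$ an $\fa^{(3)}$-module by $c=l$ and
$$L_0=-3u_0\partial_0-2u_1\partial_1,\qquad L_1=-u_0\partial_1,\qquad L_2=u_1,\qquad L_3=u_0 .$$
The modules $M(Y)$ and $\Pi M(Y)$ are all the simple smooth modules of depth $3$ and central charge $l$. For $t=4$ the formulas are
$$L_0=-2E-3u_1\partial_1,\quad L_1=-2\tau\partial_1,\quad L_2=\mu+\frac{u_1^2}{4\tau},\quad L_3=u_1,\quad L_4=\tau,$$
where $(\tau,\mu,E)$ is $(u_0,0,2u_0\partial_0)$ or $(u_0^2/\zeta,u_0,u_0\partial_0)$ with $\zeta\in\C^*$. The modules $M(Y)$ are all the simple smooth modules of depth $4$ and central charge $l$.

\subsection{Modules supported at one point of $\C^*$}

Let $p\in\C^*$, and let $\C v$ be the $\K_0$-module with $L_0v=hv$, where $h\ne0$. The induced $\K$-module is $\C[G_{-1/2}]v$. Since $\iota_p(G_0)=G_{-1/2}$, its pullback to $\R$ is free of rank one over $\C[G_0]$, so it belongs to the class studied in \cite{YYX}. Its simple quotient is $S(\{p\},0,\C v)$. By Theorem \ref{main}, a homogeneous $x\notin\R_0$ acts locally finitely on this quotient exactly when $p\in Z(x)$. For example, $L_1-pL_0$ and $G_1-pG_0$ do, while no $L_m$ with $m\neq0$ does.

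\subsection{A module that is not a tensor product over its support}

Let $P=\{0,1\}$, $t_0=1$ and $t_1=2$. Setting $c=l$ and $\mu=0$ in $\D_1(\R)\otimes\D_2(\K)$ gives the algebra of differential operators on $(\C^*)^2$, with coordinates $\tau_0,\tau_1$. The module
$$X=\C[\tau_0^{\pm1},\tau_1^{\pm1}]\,e^{\tau_0\tau_1}$$
is simple, being the twist of the natural module by an automorphism. The element $L(z^2(z-1)^4)$ kills $X\subset S=S(P,\bt,X)$, so it acts locally finitely on $S$.

Suppose that $S\cong S_0\otimes S_1$, where $S_p$ is $\{p\}$-smooth. The space $X$ is cut out of $S$ by taking kernels of elements of $\g^0$ and of $\g^1$. So $X$ would be an outer tensor product of two simple modules. Some nonzero vector of $X$ would then be killed by a nonzero differential operator in $\tau_0$ alone. But an operator of order $m$ with leading coefficient $a(\tau_0)$ multiplies the term of highest degree in $\tau_1$ by $a(\tau_0)\tau_1^m$, so it kills no nonzero vector. Hence $S$ is not such a tensor product.

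\subsection{The adjoint module}

The centreless Ramond algebra $\R/\C c$ is a simple $\R$-module, and every element of $\R_0$ acts locally finitely on it. For $v\ne0$ and large $m$, the vectors $[L_m,v]$ have distinct highest degrees, and the vectors $[L_{-m},v]$ have distinct lowest degrees. So this module fails condition (2) of Theorem \ref{main}. Therefore no element of $\R_0$ can be allowed in condition (1). Moreover, each noncentral even element of $\R$ kills its own image in this module. So local finiteness in condition (1) cannot be weakened to the existence of an eigenvector.

\end{document}
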